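\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mS}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ite}[1]{\smallskip\noindent$\bullet$ \emph{#1}}

\title[Simplicial decompositions in large genus]{Enumerating simplicial decompositions of surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Ru\'e found the asymptotic number of simplicial decompositions of a fixed surface having $n$ vertices, all on the boundary. We let the genus grow with $n$. For a fixed number of boundary components, and for orientable and non-orientable surfaces alike, we give an explicit asymptotic equivalent which is uniform over all genera up to $n^{3/2-\delta}$. At linear genus, forbidding loops and multiple edges costs a constant factor. At superlinear genus, simplicial decompositions form a vanishing proportion of the triangulations, and we determine this proportion up to a factor $1+o(1)$.
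\end{abstract}

\maketitle

\section{Introduction}

A polygon with $n$ vertices can be triangulated in $\frac1{n-1}\binom{2n-4}{n-2}$ ways. Bernardi and Ru\'e \cite{BR} replaced the polygon by any other compact connected surface $\mS$ with boundary. A \emph{simplicial decomposition} of $\mS$ is a triangulation without loops or multiple edges. Let $D_\mS(n)$ be the number of those which have $n$ vertices, all on the boundary, and are rooted at an oriented boundary edge. Write $k=-\chi(\mS)\geq0$. The main result of \cite{BR} is that, for fixed $\mS$,
\begin{equation}\label{eq:BR}
D_\mS(n)\sim\frac{a(\mS)}{4\,\Gamma(1+3k/2)}\,n^{3k/2}\,4^n,
\end{equation}
where $a(\mS)$ is the number of cubic schemes of $\mS$. Their proof first allows loops and multiple edges, and then shows that these almost never occur. In this paper the genus grows with $n$, far past the point where this remains true.

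Let $\beta$ be the number of boundary components of $\mS$. Put $\ka=1$ if $\mS$ is orientable and $\ka=2$ otherwise, and let
$$d=2+\frac{6k}{n},\qquad \xi=\frac{d^2}{n},\qquad y=\sqrt{\frac{d-2}{d+2}},\qquad A_\mS(n)=a(\mS)\,4^{n-1}\binom{n-1+3k/2}{n-1}.$$
Thus $d$ is the average number of inner edges at a vertex. Our formula involves the algebraic functions
$$\lambda_1(d)=(d-2)(d+1)-\frac{y^2}4,\qquad \lambda_2(d)=\frac{\lambda_1(d)}2+\frac y2\Big(d^2+d+\frac54+\frac{y^2}{12}\Big)$$
and two functions of $\xi$. For small $\xi\geq0$ there is a unique triple $(\gamma,\alpha,\mu_2)$ near $(1,1,2)$ such that
\begin{equation}\label{eq:f}
f(t)=\gamma\exp\big(-\alpha t-\tfrac12\xi\mu_2t^2\big)
\end{equation}
is a probability density on $(0,\infty)$ with mean $1$ and second moment $\mu_2$. It depends smoothly on $\xi\ge 0$, by the implicit function theorem. Denoting the third moment by $\mu_3$, we set
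\begin{align*}
\Psi(\xi)&=\log\gamma+\tfrac34\xi\mu_2^2=\xi-2\xi^2+\tfrac{52}3\xi^3+O(\xi^4),\\
\Phi(\xi)&=\mu_2-1-\xi\big(\tfrac14\mu_2^4-\tfrac16\mu_3^2\big)=1-2\xi+O(\xi^2),\\
\mE(n,k)&=\lambda_\ka(d)+n\big(\Psi(\xi)-\xi\big)-d\big(\Phi(\xi)-1\big).
\end{align*}

\begin{thm}\label{thm:main}
Fix $\beta\geq1$ and $\delta>0$. As $n\to\infty$,
\begin{equation}\label{eq:main}
D_\mS(n)\sim A_\mS(n)\left(\frac{\log n}{\log(n+k)}\right)^{\beta-1}e^{-\mE(n,k)},
\end{equation}
uniformly over all surfaces $\mS$, orientable or not, with $\beta$ boundary components and $0\leq k\leq n^{3/2-\delta}$. More generally, if $k=o(n^{3/2})$, the ratio of the two sides is $\exp\big(o(1)+O(n\xi^i)\big)$ for every fixed $i\geq1$.
\end{thm}

An explicit equivalent of $a(\mS)$ for $k\to\infty$ is given in \eqref{eq:a}. Within the range $k\leq n^{3/2-\delta}$, the theorem locates three thresholds.
\begin{itemize}
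\item Formula \eqref{eq:BR} remains valid if and only if $k=o(n^{1/2})$.
\item The equivalence $D_\mS(n)\sim A_\mS(n)$, on which \cite{BR} rests, holds if and only if $k=o(n)$.
\item One can replace $\mE$ by $\lambda_\ka(d)$ if and only if $k=o(n^{5/4})$.
\end{itemize}
For a given $\delta$, only finitely many Taylor coefficients of $\Psi$ and $\Phi$ matter. For instance, if $k=o(n^{11/8})$ then
$$\mE=\lambda_\ka(d)-\frac{2d^4}n+\frac{2d^3}n+\frac{52d^6}{3n^2}+o(1).$$
Counting edges allows simplicial decompositions for $k$ up to about $n^2/6$. We do not reach that bound, because our method needs $\xi\to0$. Nor do we treat a growing number of boundary components, or the dissections with larger faces which are also studied in \cite{BR}.

\medskip

The earlier enumerative results for growing genus which are closest to ours allow loops and multiple edges. For $\beta=1$ the numbers $A_\mS(n)$ are known exactly \cite{WL,BC}. Budzinski and Louf \cite{BL} counted triangulations of closed orientable surfaces of linear genus up to a subexponential factor. Lions \cite{Li} obtained local limits and ratio estimates when there are boundaries of sublinear total length. We know of no earlier equivalent of $D_\mS(n)$ for unbounded $k$.

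Several of our tools come from elsewhere. Poisson laws for short cycles in one-face maps of large genus were proved by Parlier and Petri \cite{PP} and by Janson and Louf \cite{JL}. Exploring a surface from its shortest boundary is an idea of Budzinski, Curien and Petri \cite{BCP}, which Louf \cite{Lo} used to find the order of magnitude in Lemma~\ref{lem:gluing} for $\ka=\beta=1$. Our recursion on $n$ is R\'emy's leaf insertion \cite{Re}. The density \eqref{eq:f} is suggested by the formula of McKay and Wormald \cite{MW} for graphs with given degrees, although that formula does not apply to triangulations.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:linear} proves the theorem for $k=O(n)$. For larger $k$, the problem reduces to estimating very precisely the probability that a boundary edge can be contracted. Section~\ref{sec:bounds} gives upper bounds, Section~\ref{sec:exp} turns them into asymptotic expansions, and Section~\ref{sec:super} computes the terms that matter and completes the proof. Two appendices contain the proof of Lemma~\ref{lem:gluing} and a computation with the density $f$.

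\section{Definitions and notations}\label{sec:def}

\noindent\textbf{Triangulations.}
A \emph{triangulation} is obtained from finitely many triangles by gluing some of their sides in pairs. We treat two models at once. If $\ka=1$, polygons are oriented and gluings respect the orientations. If $\ka=2$, both ways of gluing two sides are allowed. The numbers $\ka$ and $\beta$ are fixed throughout. A triangulation is \emph{simple} if it has no loop and no multiple edge. The \emph{apex} of a boundary edge is the third vertex of its triangle.

\medskip\noindent\textbf{Dual maps.}
Cap the boundary components of $\mS$ with discs. Let $\mathcal A_\mS(n)$ be the set of maps on the resulting closed surface which have $\beta$ faces, $n$ leaves and all other vertices of degree $3$, and are rooted at a leaf and a side of its edge. By definition $a(\mS)=|\mathcal A_\mS(1)|$. A map in $\mathcal A_\mS(n)$ has $4n+6k$ edge-sides on which a new leaf can be inserted. Hence $n|\mathcal A_\mS(n+1)|=(4n+6k)|\mathcal A_\mS(n)|$, and $|\mathcal A_\mS(n)|=A_\mS(n)$, as in \cite[Section~3]{BR}.

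Such a map encodes a triangulation, with a triangle for each vertex of degree $3$ and a boundary edge for each leaf. A face without leaves gives an interior vertex. We call the map \emph{good} if every face has a leaf and the triangulation is simple. There are $D_\mS(n)$ good maps. Inserting a leaf splits a vertex $u$ into $u',u''$ and replaces an edge $uw$ by a triangle $u'u''w$. This preserves goodness, so $D_\mS(n)/A_\mS(n)$ is non-decreasing in $n$.

\medskip\noindent\textbf{Frames and fillings.}
A \emph{frame} $P$ is a disjoint union of oriented labelled cycles of length at least $3$, which we call its polygons. It has $|P|$ sides and $b=b(P)$ polygons, of which $b_p$ have length $p$. A \emph{filling} of $P$ is a simple triangulation with boundary $P$ (as an oriented boundary if $\ka=1$) which has no interior vertex and no component homeomorphic to a disc. It may be disconnected, and it may be orientable even if $\ka=2$.

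Let $Z(P,k)$ be the number of fillings with Euler characteristic $-k$. They have $|P|+2k$ triangles and $|P|+3k$ inner edges. If $\ka=1$ we only consider pairs with $k\equiv b\pmod2$. All our operations preserve this condition.

When $P$ is a single $s$-gon we write $U(s,k)=Z(P,k)$. Let $A(s,k)$ be the sum of $A_\mS(s)$ over the surfaces of the model with $\beta=1$ and $\chi=-k$, and let $R(s,k)=U(s,k)/A(s,k)$. Let $q(s,k)$ be the proportion of fillings of the $s$-gon in which the ends of a given side have a common neighbour other than its apex. In the other fillings the side can be contracted, which undoes a vertex splitting. Therefore
\begin{equation}\label{eq:remy}
\big(1-q(s,k)\big)U(s,k)=\Big(4+\frac{6k}{s-1}\Big)U(s-1,k),\qquad R(s-1,k)=\big(1-q(s,k)\big)R(s,k).
\end{equation}

\medskip\noindent\textbf{Cutting.}
Choose $e$ inner edges of a filling. Their \emph{pattern} consists of their endpoints, the order of their ends around each vertex and, if $\ka=2$, one bit per edge which says whether the orientations of $P$ at its two ends agree along it. The pattern determines the frame obtained by cutting along these edges. A vertex carrying $j$ ends is cut into $j+1$ vertices.

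If the cut creates $\ell$ discs, with $m$ triangles in all, we discard them. What remains is a filling in which $k$ has decreased by $h=e-\ell$. We call $(h,m)$ the \emph{cost} of the cut. Cutting one more edge creates at most one more disc, so it cannot decrease $h$. No discarded disc has more than $m+2$ sides.

\begin{lemma}\label{lem:cut}
Let $uv$ be a side of a filling of the $s$-gon, and let $w$ be a common neighbour of $u$ and $v$ other than the apex. Cut those of the edges $uw,vw$ which are inner. Then $h\geq1$ unless $m\geq s-3$. If $w$ is at distance more than $m+2$ from $u$ and $v$ along the frame, then $h=2$.
\end{lemma}

\begin{proof}
The cut gives at most $e+1$ polygons. If $h=0$, there are exactly $e+1$, and $e$ of them bound discs. The pattern is then planar, so one polygon is $uvw$. It bounds no disc, since $w$ is not the apex. The others therefore do, and $m=s-3$. For the second claim, note that every polygon other than $uvw$ contains an arc of the frame from $w$ to $u$ or $v$.
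\end{proof}

\section{Enumeration for linear genus}\label{sec:linear}

This section establishes Theorem~\ref{thm:main} for bounded $d$.

\begin{prop}\label{prop:linear}
If $k=O(n)$, then $D_\mS(n)\sim e^{-\lambda_\ka(d)}A_\mS(n)$.
\end{prop}

We need the following lemma, which is proved in Appendix~\ref{app:gluing}. The event it concerns is too rare for the total variation estimate of Chmutov and Pittel \cite{CP} to give the case $\ka=\beta=1$.

\begin{lemma}\label{lem:gluing}
Take $b$ polygons with an even total number $N$ of sides, at most $\log^3N$ of the polygons having length $1$ or $2$. If $\ka=1$, assume that $\beta\equiv b+N/2\pmod 2$. Glue all sides in pairs uniformly at random. As $N\to\infty$, the probability of obtaining $\beta$ vertices is equivalent, uniformly in the polygons, to
$$\pi_\beta(N)=c_\ka N^{-1/\ka}\,\frac{(\ka^{-1}\log N)^{\beta-1}}{(\beta-1)!},\qquad\text{where } c_1=2,\quad c_2=\frac{\sqrt\pi}2.$$
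\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Passing to a subsequence, we may assume that $d$ converges. If $k$ is bounded, the claim is \eqref{eq:BR}, so let $k\to\infty$. Since $\lambda_\ka(2)=0$ and $D_\mS(n)/A_\mS(n)$ is monotone in $n$, it is enough to treat the case $\lim d>2$. Put $w=d+2$ and $p=(1-y)/2$, so that $p(1-p)=1/w$.

\ite{The cubic map.}
Let $G$ be the cubic map dual to a uniform gluing of all sides of $2k$ triangles, conditioned to have $\beta$ faces. Apply Lemma~\ref{lem:gluing} to the polygons left by a partial gluing. We obtain the following.
\begin{itemize}
\item[$(*)$] The conditioning multiplies the probability of containing $O(\log^2k)$ prescribed edges by $1+o(1)$ if these edges close no face, and by $o(1)$ otherwise.
\end{itemize}
Without conditioning, the expected number of non-empty sets of at most $k$ triangles glued among themselves is $\sum_{1\le i\leq k/2}\binom{2k}{2i}\binom{3k}{3i}/\binom{6k}{6i}=O(1/k)$. The other triangles then give at most $\beta$ faces with probability $O(\pi_\beta(6k))$. Hence $G$ is connected with high probability. If $\ka=2$, a connected gluing is orientable with probability $2^{-k-1}$, which is negligible. Counting rootings, we get
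\begin{equation}\label{eq:a}
a(\mS)\sim6\ka k\,g_k\,\pi_\beta(6k),\qquad\text{where } g_k=\frac{\ka^k(6k-1)!!}{9^k(2k)!}.
\end{equation}

\ite{The leaves.}
Insert $n$ leaves in $G$ one after another, each on a uniform edge-side. Up to an event of probability $o(1)$, this gives a uniform map $A\in\mathcal A_\mS(n)$. It consists of $G$ with binary trees attached along its edges. Any $j$ given edge-sides of $G$ receive no tree with probability at most
\begin{equation}\label{eq:bare}
\big(1-j/(4n+6k)\big)^n\leq e^{-j/w}.
\end{equation}
By $(*)$, with high probability $G$ has no face of bounded length. So with high probability every face of $A$ has a leaf.

Let $T(x)=(1-\sqrt{1-4x})/2$ be the series of binary trees. Fix $j$ edges of $G$, and prescribe on each of them the sequence of sides on which trees are attached, with $i$ trees in all. This event has probability
\begin{equation}\label{eq:trees}
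\frac{[x^n]\,T(x)^i(1-4x)^{-(3k-j)/2}}{[x^n]\,(1-4x)^{-3k/2}}=p^iy^j+o(1).
\end{equation}
For $i=0$ this follows from Stirling's formula, and the general case follows by expanding $T^i$.

\ite{Strips.}
The \emph{strip} of a cycle of $A$ is the annulus or M\"obius band obtained by gluing its triangles along the edges of the cycle only. We record at each vertex of the cycle whether the third edge leaves to the left or to the right, which gives a word in the letters $\sL,\sR$. A cycle which is not a face is \emph{bad} if its strip is not simple.

Consider an annulus whose word has $i$ letters $\sL$ and $j$ letters $\sR$. Its boundaries have lengths $i$ and $j$. Two inner edges are parallel exactly when one of the arcs between them contains every $\sL$ and no $\sR$. So the cycle is bad if and only if $i\leq2$, or $j\leq2$, or the word is a rotation of $\sL^i\sR^j$.

Consider a M\"obius band with word $W$ of length $L$. Its orientation cover is an annulus with word $W\overline W$, where the bar exchanges the letters. By the preceding criterion, distinct inner edges of the band are never parallel. The boundary has length $L$, and the ends of an inner edge are $j$ steps apart on it, where $j$ is the number of $\sR$'s among the next $L$ letters. So the cycle is bad if and only if some $L$ cyclically consecutive letters of $W\overline W$ include at most one $\sR$. This always happens if $L\leq3$. If $L\geq4$, the blocks of $W\overline W$ must have lengths $(L,L)$, or $(i,1,j,i,1,j)$ with $i+j=L-1$. The cases $i=1$ and $j=1$ coincide, so there are $L-2$ cyclic words, and $2L(L-2)$ bad words $W$.

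In all cases, the letter changes at most four times along a bad cycle.

\ite{Reduction to bad cycles.}
A map with a bad cycle is not good. Indeed, two parallel edges of a strip can be identified in the triangulation only if they form a boundary of the strip, and this creates an interior vertex.

Conversely, call \emph{fan} a path of $A$ which follows a face without passing a leaf. It turns around one vertex of the triangulation. By \eqref{eq:bare}, with high probability no fan meets more than $\log^2k$ edges of $G$. A loop or a double edge is witnessed by a connected union $H$ of at most two fans: the triangles of $H$, glued along $H$ only, already form a non-simple triangulation. Thus $H$ is not a tree, and if it has a single cycle then this cycle is bad. If $H$ has two independent cycles, then so has a connected union of two face-walks of length at most $\log^2k$ in $G$. There are $k(\log k)^{O(1)}$ ways to start exploring two such walks, and the exploration closes two cycles with probability $(\log k)^{O(1)}/k^2$. By $(*)$ this case is negligible. So, with high probability, $A$ is good unless it has a bad cycle using $O(\log^2k)$ edges of $G$.

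\ite{Counting bad cycles.}
Consider bad cycles using $j=O(\log^2k)$ edges of $G$. There are $O(j^4)$ ways to specify the edges containing a change of letter, and the letters in between. Each of the other edges has a prescribed side without trees. By $(*)$ and \eqref{eq:bare}, the expected number of these cycles is $O(j^4e^{-j/w})$. This is summable, so it suffices to consider bounded $j$.

We use the standard factorial moment computation for the pairing model \cite{Bo}. Before conditioning, short cycles of $G$ are disjoint with high probability, and their numbers are asymptotically independent Poisson variables. Each word of length $j$ contributes $1/(2\ka j)$ to the mean number of two-sided cycles and, if $\ka=2$, to that of one-sided cycles. By $(*)$, conditioning only removes the cycles which are faces. By \eqref{eq:trees}, the number of bad cycles is therefore asymptotically Poisson. A word of length $L$, with $j$ given positions occupied by vertices of $G$, contributes $y^jp^{L-j}/(2\ka L)$ to the mean.

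Summing $y^jp^{i-j}$ over the non-empty subsets of $i$ positions gives $\sigma_i=(1-p)^i-p^i$. We have
$$\sigma_1=\sigma_2=y,\qquad\sigma_3=y(1-1/w),\qquad\sum_{i\geq1}\sigma_i=yw,\qquad\sum_{i\geq1}(i+1)\sigma_i=yw^2.$$
A two-sided cycle needs a vertex of $G$ with each letter. Besides the $i+j$ rotations of $\sL^i\sR^j$, there are $(j+2)(j-1)/2$ bad words with $i=2$, and symmetrically for $j=2$. So the two-sided cycles contribute
$$\frac1\ka\Big(\frac12\sum_{i,j\geq1}\sigma_i\sigma_j+2\sigma_2\sum_{j\geq1}\frac{j-1}4\sigma_j-\frac{\sigma_2^2}4\Big)=\frac{y^2}{\ka}\Big(w^2-w-\frac14\Big)=\frac{\lambda_1}\ka.$$
If $\ka=2$, the one-sided cycles contribute
$$\frac12\Big(\sigma_1+\sigma_2+\frac43\sigma_3+\sum_{L\geq4}(L-2)\sigma_L\Big)=\frac y2\Big(w^2-3w+\frac{10}3-\frac1{3w}\Big)=\lambda_2-\frac{\lambda_1}2.$$
The total mean is $\lambda_\ka(d)$.
\end{proof}

By \eqref{eq:a}, the orientable surface makes a negligible contribution to $A(s,k)$ when $\ka=2$ and $k\to\infty$. Hence, in both models,
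\begin{equation}\label{eq:Rlinear}
R(s,k)\sim e^{-\lambda_\ka(2+6k/s)}\qquad\text{when }k\to\infty\text{ and }k=O(s).
\end{equation}

\section{Upper bounds for superlinear genus}\label{sec:bounds}

From now on we compare all counts with $U(s,k)$, for a \emph{base} $(s,k)$ in which $k$ is odd if $\ka=1$. We put
$$d=2+\frac{6k}s,\qquad z=\frac1d,\qquad\xi=\frac{d^2}s,\qquad r=\frac{d}{\ka s}=\frac{\xi z}{\ka},\qquad\ep=\xi+z.$$
Note that $1/s=\xi z^2$. Asymptotic notation refers to $\ep\to0$. For integers $h,m\geq0$, a \emph{frame with offset $(h,m)$} is a frame $P$ with $s+2h-m$ sides, to which we attach the number
$$N(P)=\frac{Z(P,k-h)}{r^hz^m\,U(s,k)}.$$
A cut increases the offset by its cost. We also set
$$V(P)=\sqrt{b!}\,\prod_pb_p!\,,\qquad V_c(P)=b^c\,V(P).$$

\begin{prop}\label{prop:bounds}
The following bounds hold uniformly in $P$ and $m$.
\begin{itemize}
\item[(i)] Fix $\eta\in(0,\frac1{10}]$. If $P$ is a single polygon and $h\leq\eta s$, then $N(P)=O(e^{5\eta h})$.
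\item[(ii)] If $h$ is bounded, then $N(P)=O(V(P))$, and the disconnected fillings contribute $o(V(P))$.
\item[(iii)] We have $q(s,k)=O(\xi)$.
\end{itemize}
\end{prop}

The proof uses a Markov chain on frames, which we describe first.

\subsection{The peeling chain}
Take a side on a shortest polygon of $P$, of length $p$, and remove the triangle on this side. Suppose that its other two edges are inner and that no further disc appears. The cost is then $(1,1)$, and the result is among the following $\ka|P|$ possibilities.
\begin{itemize}
\item The polygon merges with another one, of length $p'$, into one of length $p+p'+1$. This happens in $\ka p'$ ways.
\item It splits into polygons of lengths $i$ and $p+1-i$, where $1\leq i\leq p$.
\item If $\ka=2$, it becomes a polygon of length $p+1$. This happens in $p$ ways.
\end{itemize}
Let $\widehat P$ be the result of a uniform choice. If it has a polygon of length at most $2$, we set $N(\widehat P)=V_c(\widehat P)=0$.

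\begin{lemma}\label{lem:lyap}
For each fixed $c\geq0$, we have $\EE V_c(\widehat P)\leq\frac34V_c(P)+O(1)$.
\end{lemma}

\begin{proof}
We bound $\EE V_c(\widehat P)/V_c(P)$. Merges contribute at most
$$\frac1{\sqrt b}\sum_{p':\,b_{p'}>0}\frac{p'b_{p'}}{|P|}\cdot\frac{b_{p+p'+1}+1}{b_{p'}}\leq\frac2{\sqrt b}.$$
Splits have probability at most $1/b$. They create lengths smaller than $p$, so they contribute $O(b^{-1/2})$. The last case contributes at most $p(b_{p+1}+1)/(2|P|)\leq\frac12$. The total is at most $\frac34$ for large $b$, and $V_c$ is bounded when $b$ is.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounds}}
We first argue under the following hypothesis, where $\eta_0>0$ is a small absolute constant.
\begin{itemize}
\item[(H)] We have $R(s,k)\geq e^{-\eta_0s}$, and $q(s',k')\leq\frac12$ whenever $s<s'\leq2s$ and $k-s\leq k'\leq k$.
\end{itemize}

\ite{Proof of} (i).
Let $(s',k')=(s+2h,k-h)$, and take a uniform filling counted by $U(s',k')$. Splitting a given vertex along two of its edges is an injective operation. By \eqref{eq:remy} and (H), its degree satisfies
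$$\EE\binom{\deg}{2}\leq\frac{U(s'+2,k')}{U(s',k')}=O(d^2).$$
So two uniform sides are within graph distance $2$ with probability $O(\xi)$.

Fix $j$, even if $\ka=1$, and glue $j$ uniform pairs of sides, sparing one root side. If the $2j$ sides are at pairwise distance at least $3$, the result is simple. Its boundary components correspond to the vertices in a uniform gluing of a $2j$-gon. By Lemma~\ref{lem:gluing} there is only one with probability at least $c_0/j$, where $c_0>0$ is absolute. The operation is reversed by cutting $j$ inner edges, of which there are at most $sd/2$. Hence, for $h\geq j$ and small $\ep$,
$$\frac{c_0}{2j}\Big(\frac{\ka s^2}2\Big)^jU(s',k')\leq\Big(\frac{sd}2\Big)^jU(s'-2j,k'+j).$$
Choose $j$ with $2j/c_0\leq e^{\eta j}$ and iterate, using one smaller value of $j$ for the remainder. This gives $N(P)=O(e^{\eta h})$ for $m=0$. By \eqref{eq:remy}, increasing $m$ by one multiplies $N(P)$ by at most $1+2\eta$ while $|P|>s$, and by at most $1$ afterwards. This proves (i).

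\ite{A crude bound.}
Consider all triangulations without disc components which have $s'$ boundary edges and $s'+2k'$ triangles, each weighted by the inverse of its number of automorphisms. Their duals consist of a cubic map with $2k'$ vertices and of some cycles, with binary trees attached. The cycles have generating function $\exp\sum_L(2T)^L/(2L)=(1-4x)^{-1/4}$. So the total weight is at most
$$M(s',k')=g_{k'}\,[x^{s'}](1-4x)^{-3k'/2-1/4}.$$
We have $g_{k'-1}/g_{k'}=6k'/\big(\ka(6k'-1)(6k'-5)\big)$ and $M(s'+1,k')/M(s',k')=4+(6k'-3)/(s'+1)$. For $h\leq s/10$ it follows that
$$M(|P|,k-h)\leq e^{O(zh)}r^hz^mM(s,k).$$
Moreover $M(s,k)=O(d\,A(s,k))$ by \eqref{eq:a}. The frame $P$ has at most $(2|P|/b)^b\prod_pb_p!\leq e^{O(s^{2/3})}V(P)$ automorphisms. Therefore
\begin{equation}\label{eq:crude}
N(P)\leq e^{o(s)}\,V(P)/R(s,k)\leq e^{2\eta_0s}\,V(P)\qquad\text{for }h\leq s/10.
\end{equation}

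\ite{Proof of} (ii).
Let $b\geq2$, and remove the triangle on a side of a shortest polygon. Since $rz=1/(\ka s)$, the cases described by the peeling chain contribute at most $\frac{|P|}s\EE N(\widehat P)$ to $N(P)$.

In the other cases, which we call \emph{disc steps}, either the triangle has a second side on the boundary or its removal creates a disc. The cost is $(0,j)$ for some $j\geq1$. The new frame $P'$ is obtained by shortening the shortest polygon by $j$, by deleting it, or by deleting it together with a polygon of some length $p'\leq j$. There are $e^{O(j)}$ possibilities, times $b_{p'}$ in the last case. Also $V(P')\leq V(P)$, and $V(P')\leq V(P)/b_{p'}$ in the last case. So the sum of $z^jV(P')$ over all disc steps is $O(z)V(P)$.

Iterate until a single polygon is reached, for at most $t_0=\lfloor\eta s/2\rfloor$ steps. The weights of the steps are bounded by the kernel $K=(1+2\eta)K_0+K_1$, where $K_0$ is the peeling chain killed at single polygons and $K_1$ describes the disc steps. By Lemma~\ref{lem:lyap} and Lemma~\ref{lem:drift} of Appendix~\ref{app:gluing}, $K_0^tV=O(\rho_0^tV)$ for an absolute constant $\rho_0<1$. Since $K_1V=O(zV)$, we also have $K^tV=O(\rho^tV)$ for an absolute constant $\rho<1$, provided $\eta$ and $z$ are small.

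Fix $\eta$ so small that also $\rho e^{5\eta}<1$. By (i), the paths which reach a single polygon contribute $O\big(\sum_t\rho^te^{5\eta t}V(P)\big)=O(V(P))$. By \eqref{eq:crude}, the others contribute $O(\rho^{t_0}e^{2\eta_0s}V(P))$, which is $o(V(P))$ for a suitable absolute $\eta_0$. A filling whose path reaches a single polygon without any disc step is connected. The paths which reach a single polygon and use a disc step contribute $O(zV(P))$. This proves (ii).

\ite{Proof of} (iii).
Sum over the common neighbour $w$, and apply Lemma~\ref{lem:cut} and (ii). The cuts with $h=2$ contribute $O(sr^2)=O(\xi)$. For $h=1$ and a given $m$, there are $O(m+1)$ choices of $w$ and $e^{O(m)}$ choices of discs. These cuts contribute $O(r)$. The cuts with $m\geq s-3$ are negligible.

\ite{Removing} (H).
Choose $d_0$ large, and then $\xi_0$ small. We claim that $q\leq\xi^{3/4}$ for every base with $d\geq d_0$ and $\xi\leq\xi_0$. Otherwise take a counterexample with $k$ minimal, and then with $s$ maximal. Note that $s\geq1/\xi_0$ is large.

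Every pair $(s',k')$ in (H) has a smaller value of $\xi$. If $2+6k'/s'\geq d_0$, it satisfies the claim. If not, $q(s',k')\leq\frac12$ by \eqref{eq:remy} and \eqref{eq:Rlinear}. Let $s_1$ be the largest integer with $2+6k/s_1\geq d_0$. By \eqref{eq:Rlinear}, $R(s_1,k)$ is bounded below in terms of $d_0$. As $\xi$ is of order $k^2/s^3$,
$$R(s,k)=R(s_1,k)\prod_{s<s'\leq s_1}\big(1-q(s',k)\big)\geq R(s_1,k)\,e^{-O(s\xi_0^{3/4})}\geq e^{-\eta_0s}.$$
So (H) holds, and (iii) gives $q\leq\xi^{3/4}$, a contradiction. With the claim proved, the same argument gives (H) for every base with $\ep$ small. \qed

\section{From bounds to expansions}\label{sec:exp}

We now show that $q(s,k)$ has an asymptotic expansion in $\xi$ and $z$. After a cut we must remember which vertices are to be glued back together. Colours serve this purpose.

\subsection{States and their relations}
A \emph{state} $X$ consists of a frame $P$ with an offset, a partition of its vertices into \emph{colours}, and a simple graph $F$ on the colours. An edge \emph{carries} the pair of colours of its ends. We require that every side of $P$ carries an edge of $F$, and that consecutive sides carry distinct edges.

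A \emph{filling of $X$} is a filling of $P$ whose inner edges carry distinct pairs of distinct colours, none of which is in $F$. Let $N(X)\leq N(P)$ be the number of these, normalised like $N(P)$. We view a frame as the state in which all vertices have different colours and $F$ consists of the sides.

For a set $K$ of pairs of colours, let $N(X;K)$ be the contribution of the fillings in which every pair of $K$ is carried by an inner edge. Cutting these edges gives
\begin{equation}\label{eq:cutting}
N(X;K)=\sum r^hz^mN(X').
\end{equation}
The sum is over the patterns and the triangulated discs which respect the constraints of $X$ and do not glue back into a disc component, and $(h,m)$ is the cost. In $X'$ the vertices inherit their colours. Its graph is $F$ together with $K$ and the diagonals of the discs, restricted to the surviving colours.

We use four relations. First, if $uv\in F$ is carried by no side, and $X-uv$ is obtained by deleting it from $F$, then
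\begin{equation}\tag{R1}
N(X)=N(X-uv)-N(X-uv;\{uv\}).
\end{equation}
Second, let $\widetilde X$ be obtained by splitting a colour $v$ into two non-adjacent colours $v_1,v_2$, both adjacent to all neighbours of $v$ in $F$. Then
\begin{equation}\tag{R2}
N(X)=\sum_J(-1)^{|J|}\,N\big(\widetilde X;\{v_1w,v_2w:w\in J\}\big),
\end{equation}
where $J$ runs over the sets of other colours. Indeed, the right side counts the fillings of $\widetilde X$ in which no colour is joined by inner edges to both $v_1$ and $v_2$. These are the fillings of $X$, provided that no inner edge carries $v_1v_2$. Suppose one does, and consider a triangle on it. Its other two edges cannot both be inner, by assumption. They cannot both be sides, since they would be consecutive and carry the same edge of $F$. If only one is a side, the other carries a forbidden pair. This proves (R2). Its partial sums are alternately upper and lower bounds, by the Bonferroni inequalities.

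Finally, for a frame $P$ with offset $(h,m)$ and a side $uv$,
\begin{align}
N(P)&=\sum_wN(P;\text{ the apex of $uv$ is $w$}),\tag{R3}\\
\frac{2|P|+6(k-h)}{sd}\,N(P)&=\frac1{sd}\sum_{u'}\sum_wN(P;\{u'w\}).\tag{R4}
\end{align}
The terms of (R3) expand as in \eqref{eq:cutting}, with the triangle $uvw$ among the discs. Relation (R4) counts the ends of inner edges. The factor on its left is a polynomial in $\xi,z$, equal to $1$ modulo $z^2$.

We equip states with \emph{marked} vertices. Every unmarked vertex must be alone in its colour, and this colour must be adjacent in $F$ only to the colours of its two neighbours. In $X'$ we also mark the pieces of the endpoints of the cut edges. In $\widetilde X$ we also mark the neighbours of the vertices of colour $v$. In (R3) and (R4) we mark $u,v$ and $u'$ respectively.

The \emph{complexity} of a state is its number of marks plus the two coordinates of its offset. Its \emph{$L$-type} consists of the offset and the isomorphism class of the part of $P$ within distance $L$ of the marks, with its marks, its colours and its graph $F$. Orientations are ignored if $\ka=2$. There are finitely many $L$-types of each complexity. The state is \emph{$L$-regular} if every polygon of length at most $L$ has a mark.

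\begin{prop}\label{prop:exp}
For all $i$ and $B$ there are $L$ and $c$ such that every $L$-regular state of complexity at most $B$ satisfies
$$N(X)=\Pi(\xi,z)+O\big(\ep^i\,V_c(P)\big),$$
where $\Pi$ is a polynomial with constant term $1$ which depends on $X$ only through its $L$-type.
\end{prop}

\subsection{The size of the terms}
Consider one of the following sums: the last term of (R1), the terms $|J|=l$ of (R2), the right side of (R3), or the inner sum of (R4). It runs over $l$ colours $w$, where $l=0$ in (R1) and $l=1$ in (R3) and (R4). Expand it by \eqref{eq:cutting}, and fix integers $L$ and $M$. Among the marks and the vertices of the colours $w$, link any two at distance at most $2L+M+2$ along $P$. A connected component without marks is a \emph{free cluster}. Let $g\leq l$ be the number of free clusters.

\begin{lemma}\label{lem:terms}
Let the state have bounded complexity and be $L'$-regular, with $L'$ large enough. The terms with $m>M$ contribute $O(z^{M-l}V_c(P))$ for some $c$. The other terms fall into finitely many classes, on each of which $h,m,g$ and the $L$-type of $X'$ are constant. The sum of the coefficients $r^hz^m$ over a class is
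\begin{equation}\label{eq:monomial}
\xi^{h-g}\,z^{h+m-2g}\times(\text{a polynomial in }\xi z^2),\qquad\text{with }h\geq g.
\end{equation}
These data depend only on the $L'$-type of the state. In \textup{(R2)}, both exponents are non-negative and their sum is at least $l/8$.
\end{lemma}

\begin{proof}
A class records the relative positions within the clusters, the pattern and the discs. By inclusion--exclusion on the conditions that two clusters be close, the number of ways to place the free clusters is a polynomial of degree $g$ in $|P|$, determined by the $L'$-type. This gives the form \eqref{eq:monomial}.

Now cut first one edge ending in each free cluster. Each new polygon contains an arc of $P$ of length more than $m+2$, so it bounds no disc. Hence $h\geq g$.

For $m>M$, define the clusters with the threshold $m+2$ instead. There are $O(m^ls^g)$ placements and $e^{O(m)}$ choices of discs, and again $h\geq g$. By Proposition~\ref{prop:bounds}(ii), $N(X')=O(V_c(P))$, because the cut changes a bounded number of polygons. Summing over $m$ gives the stated bound.

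In (R2) the number $e$ of cut edges is at least $l+g$. Suppose there are $\ell$ discs, of which $\ell_3$ are triangles. The exponent of $z$ is
\begin{equation}\label{eq:zexp}
x=(e-2g)+(m-\ell)\geq(l-g)+(\ell-\ell_3).
\end{equation}
If $w$ is alone in a free cluster, a triangular disc at $w$ would be $v_1wv_2$. This is impossible, as no side carries $v_1v_2$. There are at most $2(l-g)$ other colours in $J$, and each gives four new sides. So $\ell_3\leq8(l-g)$ and $\ell\leq8x$. The exponent of $\xi$ is then $e-\ell-g\geq l-8x$, and the last claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}
We use induction on $i$, for all $B$ at once. The case $i=0$ is Proposition~\ref{prop:bounds}(ii). Assume the statement for $i$. We write $\approx$ for equality up to a polynomial without constant term, depending only on an $L$-type, and an error $O(\ep^{i+1}V_c(P))$. The constants $L$ and $c$ will be enlarged finitely many times.

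By Lemma~\ref{lem:terms}, we may truncate (R2) at $|J|=8(i+1)$, and all sums at a bounded value of $m$. By the induction hypothesis, every class whose coefficient has no constant term then contributes $\approx0$.

\ite{Reduction to long frames.}
Relations (R2) and (R1) give $N(X)\approx N(\widetilde X)$ and $N(X)\approx N(X-uv)$. Splitting all colours and then deleting the unnecessary edges of $F$, we get $N(X)\approx N(P)$.

In (R3), call the apex $w$ \emph{far} if it forms a free cluster. Far apexes have cost $(1,1)$, with $\ka$ patterns each, so their total coefficient is $1$ modulo $\xi z^2$. All other terms have $g=0$ and $m\geq1$. Hence $N(P)$ is $\approx$ the average, over far apexes, of the values of $N$ at the resulting frames.

Call a frame \emph{long} if all its polygons are longer than a constant $L^*$, to be fixed in the next step for offsets of sum at most $3B$. Take $L\geq L^*$, so that at most $B$ polygons are not long. We merge each of them with a long polygon by the preceding relation, with a large enough threshold for being far. So $N(X)$ is $\approx$ an average of values of $N$ at long frames, all with the same offset, which is determined by the type of $X$.

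\ite{Long frames with the same offset have nearly the same count.}
Let $P$ be long, and take $uv$ on a shortest polygon. If $L^*$ is large enough, the type needed for (R3) depends only on the offset. We obtain
\begin{equation}\label{eq:harmonic}
N(P)=\frac{|P|}s\,\EE N(\widehat P)+\Pi+O\big(\ep^{i+1}V_c(P)\big),
\end{equation}
where $\Pi$ depends only on the offset. Here we modify $\widehat P$: when the apex is not far, or the result is not long, we replace it by a fixed long frame with at most two polygons. This concerns a bounded number of terms, the same for every $P$, each with coefficient $\xi z^2/\ka$. By the induction hypothesis it only affects $\Pi$ and the error. Lemma~\ref{lem:lyap} still holds for the modified chain.

Run two independent copies $P_t,P'_t$ of this chain from long frames $P,P'$ with the same offset. Let $\tau$ be the first time at which both are single polygons, and hence equal. Put $V_t=(V_c(P_t)+V_c(P'_t))\mathbf 1_{\tau>t}$. By Lemmas~\ref{lem:lyap} and~\ref{lem:drift}, $\EE V_t=O(\rho^tV_0)$ for some $\rho<1$ depending only on $c$.

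At a time $t\leq t_0=O(\log(1/\ep))$, we apply \eqref{eq:harmonic} relative to the base $(s+t',k-t')$, where $t'=2\lfloor t/2\rfloor$, so that the offset stays bounded. By Proposition~\ref{prop:bounds}(i), returning to the original normalisation costs a factor $O(e^{5\eta t})$, for any fixed small $\eta$. The factors $|P_t|/s$ have product at most $e^{\eta t}$. The terms $\Pi$ are the same for the two chains and cancel. At time $t_0$ we use Proposition~\ref{prop:bounds}(ii) in the same way. Altogether,
$$|N(P)-N(P')|=O\Big(\ep^{i+1}\sum_{t<t_0}(\rho e^{6\eta})^t+(\rho e^{6\eta})^{t_0}\Big)V_0.$$
We choose $\eta$ with $\rho e^{6\eta}<1$, and take for $t_0$ a large multiple of $\log(1/\ep)$. It follows that every long frame with offset $(h,m)$ satisfies $N(P)=\nu(h,m)+O(\ep^{i+1}V_c(P))$. Here $\nu(h,m)$ is the value at a single polygon, or at two polygons of nearly equal lengths if parity requires it.

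\ite{Changing the offset.}
For long frames, (R3) and (R4) now give
$$\nu(h,m)\approx\nu(h+1,m+1),\qquad\nu(h,m)\approx\nu(h+1,m).$$
Since $\nu(0,0)=1$, we get $\nu(h,m)\approx1$ for every fixed offset. With the first step this gives $N(X)\approx1$, which completes the induction. \qed

\begin{cor}\label{cor:q}
The ratio $q(s,k)/\xi$ has an asymptotic expansion as a power series in $\xi$ and $z$. That is, for every $i$ it equals a polynomial in $\xi,z$ plus $O(\ep^i)$.
\end{cor}

\begin{proof}
Apply inclusion--exclusion to the non-empty sets $J$ of common neighbours of $u$ and $v$ other than the apex. The apex is excluded by omitting the terms in which some $uvw$ is one of the discs. The proof of Lemma~\ref{lem:terms} for (R2) then applies unchanged.

Moreover $h\geq g+1$, apart from the negligible terms with $m\geq s-3$. Indeed, if some $w\in J$ lies in no free cluster, cut its edges first. This gives $h\geq1$ by Lemma~\ref{lem:cut}. Otherwise cut both edges of any $w\in J$, which gives $h=2$. In both cases, one edge to each remaining free cluster adds $1$ to $h$. So all coefficients and all truncation errors have a factor $\xi$, and Proposition~\ref{prop:exp} gives the result.
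\end{proof}

\section{Enumeration for superlinear genus}\label{sec:super}

\subsection{The expansion modulo $z^2$}
In this subsection we identify quantities with their expansions in $\mathbb R[[\xi,z]]$, and $\equiv$ denotes congruence modulo $z^2$. In particular $1/s\equiv0$.

\begin{prop}\label{prop:q}
We have $\log(1-q)\equiv\log\gamma+\xi z\,\big(\mu_2^2+\Phi+3\xi\Phi'\big)$.
\end{prop}

\begin{proof}
Let the lengths of the arcs between marks be either fixed or tend to infinity, and let the lengths of unmarked polygons tend to infinity. Proposition~\ref{prop:exp} attaches a power series $N_X$ to each such limiting type. These series satisfy (R1)--(R4). As the induction shows, the relations and $\nu(0,0)=1$ determine them degree by degree. We shall exhibit the solution modulo $z^2$.

\ite{The surviving terms.}
Let $j_v$ be the number of vertices of colour $v$. The last term of (R1) has $\ka j_uj_v$ patterns without discs, each with coefficient $r$. A disc has coefficient $z^m$, where $m\geq2$ unless the colours $u$ and $v$ occur at distance $2$ along $P$.

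In (R2), by \eqref{eq:zexp} with $e=2l$, a term survives only if every $w\in J$ is alone in a free cluster and there is at most one disc, which is a quadrilateral. This quadrilateral is $v_1wv_2w'$ with $w,w'\in J$, because consecutive sides of $X$ carry distinct edges.

In (R3), the far apexes survive. If the polygon has length at least $4$, so do the two triangles with a second side on the boundary, each with coefficient $z$. In (R4), only the far vertices $w$ survive.

Suppose that $F$ has no triangle. Then the same holds for every state which occurs with a coefficient not divisible by $z$, with one exception. The state $X'$ given by a far apex contains the triangle $uvw$. But $X'-uv$ has no triangle, and in $X'$ the vertices $u,v$ are not at distance $2$ along the frame. It is therefore enough to check a proposed solution modulo $z$ for all states, and modulo $z^2$ for triangle-free states and for this instance of (R1).

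\ite{The solution.}
Put $\varphi=\xi(2\mu_2^3+8\mu_2^2-6\mu_2-2\mu_3)-2$, and perturb \eqref{eq:f} into
\begin{equation}\label{eq:fhat}
\widehat f(t)=\hg\,\exp\Big(-\widehat\alpha t-\tfrac12\big(\xi\widehat\mu_2+\xi z\varphi\big)t^2+\tfrac13\xi^2z\mu_3t^3\Big).
\end{equation}
The series $\hg,\widehat\alpha,\widehat\mu_2$ are determined by requiring mass $1$, mean $1$ and second moment $\widehat\mu_2$. Integrals are formal, and are computed from $\int_0^\infty t^je^{-t}dt=j!$. Give the colours independent variables $t_v$ with density $\widehat f$. For a state with offset $(h,m)$, set
$$Y_X=\omega^h\zeta^m\,\EE\Big[(1-\xi z\,\Sigma_X)\prod_v\frac{(\hg t_v)^{j_v-1}}{(j_v-1)!}\Big],\qquad\Sigma_X=\sum_{uv\in F}t_ut_v-|P|.$$
This depends only on the type, and equals $\omega^h\zeta^m$ for a frame. Observe that a new edge-end at the colour $v$ can be placed in $j_v$ ways and increases $j_v$ by one. In all, it multiplies the integrand by $\hg t_v$.

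In (R4), cutting $u'w$ adds $t_{u'}t_w+2(t_{u'}-1)+2(t_w-1)-2$ to $\Sigma$, once the other variables are integrated out. In (R3), a far apex adds $2t_w+2(t_w-1)-1$. So (R4) and (R3) hold if we define $\omega$ and $\zeta$ by
\begin{equation}\label{eq:omega}
\omega\hg^2\equiv1+\xi z(\mu_2^2+4\mu_2-6),\qquad1\equiv\omega\zeta\hg\big(1-\xi z(4\mu_2-3)\big)+2z\zeta.
\end{equation}
Modulo $z$, this means $\omega=\gamma^{-2}$ and $\zeta=\gamma$. Relation (R1) holds because $\ka r\,\omega\hg^2\equiv\xi z$.

It remains to check (R2). Write $t_1,t_2$ for the variables of $v_1,v_2$. The functions $t^{j-1}/(j-1)!$ form a convolution semigroup, so we may substitute $t_v=t_1+t_2$. Thus $Y_X$ is obtained from $Y_{\widetilde X}$ by inserting in the expectation the factor
\begin{equation}\label{eq:factor}
\frac{\hg\,\widehat f(t_1+t_2)}{\widehat f(t_1)\widehat f(t_2)}=\exp\Big(-(\xi\widehat\mu_2+\xi z\varphi)\,t_1t_2+\xi^2z\mu_3\,t_1t_2(t_1+t_2)\Big).
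\end{equation}
On the right side of (R2), each $w\in J$ outside the disc, summed over its positions and patterns, contributes a factor
$$-s\ka^2r^2\omega^2\hg^4\,t_1t_2t_w^2=-\xi(\omega\hg^2)^2\,t_1t_2t_w^2.$$
It also adds $t_w(t_1+t_2)+2(t_w-1)-4$ to $\Sigma$. A quadrilateral has cost $(3,2)$ and acts as one edge-end at each of its four colours. Given their places, it has $2\ka^3$ patterns and $2$ triangulations. It therefore contributes
$$\tfrac12s^2\cdot4\ka^3\,r^3z^2\,\omega^3\zeta^2\hg^4\,t_1t_2\equiv2\xi z\,t_1t_2.$$
Summing over $J$ inserts in $Y_{\widetilde X}$ the exponential of
$$-\xi(\omega\hg^2)^2\,t_1t_2\Big(\widehat\mu_2-\xi z\big(\mu_3(t_1+t_2)+2\mu_3-6\mu_2\big)\Big)+2\xi z\,t_1t_2.$$
By \eqref{eq:omega} and the choice of $\varphi$, this is congruent to the exponent in \eqref{eq:factor}. So (R2) holds.

\ite{The value of $q$.}
We have shown that $\nu(0,1)\equiv\zeta$. By \eqref{eq:remy}, $1-q\equiv(1+2z)\zeta$, and \eqref{eq:omega} gives
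$$\log(1-q)\equiv\log\hg+2z(1-\gamma)-\xi z(\mu_2^2-3).$$
The result now follows from Lemma~\ref{lem:calc} of Appendix~\ref{app:calc}.
\end{proof}

As a check, the proposition gives $q=\xi(2-5z+\cdots)$. This agrees with the derivative in $s$ of $\lambda_\ka(d)=d^2-d+O(1)$, which was obtained in Section~\ref{sec:linear} by an unrelated count.

\subsection{Proof of Theorem~\ref{thm:main}}
If $k\leq n^{3/2-\delta}$, then $n\xi^i\to0$ for large $i$. So it suffices to prove the second statement along every sequence. By Proposition~\ref{prop:linear}, we may assume that $k/n\to\infty$.

\ite{One boundary component.}
Let $\Delta(s)=\log R(s,k)+\mE(s,k)$. We have $\mE=s\Psi-d\Phi+(\lambda_\ka-d^2+d)$, and the last bracket is a power series in $z$. Also $\partial_sd=-(d-2)/s$ and $\partial_s\xi=-(3-4z)\xi/s$. Hence $(\mE(s,k)-\mE(s-1,k))/\xi$ has an expansion in $\xi$ and $z$. Using $\Psi'=\mu_2^2/4$ from Lemma~\ref{lem:calc}, we find
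\begin{align*}
\mE(s,k)-\mE(s-1,k)&\equiv\Psi-(3-4z)\xi\Psi'+\xi z(\Phi+3\xi\Phi')\\
&=\log\gamma+\xi z(\mu_2^2+\Phi+3\xi\Phi').
\end{align*}
By \eqref{eq:remy}, Corollary~\ref{cor:q} and Proposition~\ref{prop:q}, the ratio $(\Delta(s)-\Delta(s-1))/\xi$ has an expansion $S(\xi,z)$ which is divisible by $z^2$.

We claim that $S(0,z)=0$. Otherwise let $c\,z^j$ be its lowest term. Fix a large $\theta$, let $k\to\infty$, and consider $k/\theta<s\leq2k/\theta$. In this range $\Delta(s)-\Delta(s-1)$ has the sign of $c$, and its absolute value is at least $|c|z^{j-2}/(2s)$. So the sum of these increments stays away from $0$. But $\Delta$ tends to $0$ at both ends of the range by \eqref{eq:Rlinear}. This proves the claim.

Thus $S$ is divisible by $\xi z^2$, and for every fixed $i$,
$$\Delta(s)-\Delta(s-1)=O\big(\xi^2z^2+\xi z^3+\xi^i\big)=O\Big(\frac{\xi+z}s+\xi^i\Big).$$
We sum this over $n<s\leq k/\theta$, where $\xi$ is of order $k^2/s^3$ and $z/s\leq1/(6k)$. Using \eqref{eq:Rlinear} at the upper end, and writing $\xi$ again for its value at $s=n$, we get $\Delta(n)=o(1)+O(\xi+1/\theta+n\xi^i)$. As $\theta$ is arbitrary,
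\begin{equation}\label{eq:R}
R(n,k)=\exp\big(-\mE(n,k)+o(1)+O(n\xi^i)\big).
\end{equation}

\ite{Several boundary components.}
Suppose first that $(n,k)$ is a base. Let $P$ be any frame with $n$ sides and $\beta$ polygons, and mark one vertex on each polygon. Proposition~\ref{prop:exp} gives $Z(P,k)\sim U(n,k)$, uniformly in the lengths $p_1,\ldots,p_\beta\geq3$. By Proposition~\ref{prop:bounds}(ii), almost all these fillings are connected.

A rooted decomposition yields a filling once its other boundary components are ordered and identified with the polygons, which can be done in $\ka p_j$ ways for the $j$th one. So the number of connected rooted decompositions in the model is equivalent to
\begin{equation}\label{eq:lengths}
\frac{U(n,k)}{(\beta-1)!}\sum_{p_1+\cdots+p_\beta=n}\ \prod_{j=2}^\beta\frac1{\ka p_j}\ \sim\ U(n,k)\,\frac{(\ka^{-1}\log n)^{\beta-1}}{(\beta-1)!}.
\end{equation}
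If $\ka=2$, the orientable ones number at most $2^{-k}k^{O(1)}A(n,k)$ by \eqref{eq:a}. This is negligible, since $R(n,k)=e^{-o(n)}$. Hence \eqref{eq:lengths} is an equivalent of $D_\mS(n)$. On the other hand, \eqref{eq:a} gives
\begin{equation}\label{eq:Abeta}
A_\mS(n)\sim A(n,k)\,\frac{(\ka^{-1}\log k)^{\beta-1}}{(\beta-1)!}.
\end{equation}
Dividing and using \eqref{eq:R}, we obtain the theorem.

If $\ka=1$ and $k$ is even, we use the base $(n-1,k+1)$ and the offset $(1,1)$. Then \eqref{eq:lengths} holds with $U(n-1,k+1)/n$ in place of $U(n,k)$. By \eqref{eq:a} and Stirling's formula, \eqref{eq:Abeta} holds with $A(n-1,k+1)/n$ in place of $A(n,k)$. Since $\mE(n-1,k+1)=\mE(n,k)+O(\xi)$, the conclusion is the same. \qed

\appendix

\section{A drift lemma and the gluing of polygons}\label{app:gluing}

The following lemma is a standard form of Harris' argument. Its proof follows Hairer and Mattingly \cite{HM}.

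\begin{lemma}\label{lem:drift}
Let $(V_t)$ be a process adapted to $(\mathcal F_t)$, which is at least $1$ before a stopping time $\tau$ and vanishes from $\tau$ on. Assume that $\EE(V_{t+1}|\mathcal F_t)\leq\frac34V_t+C$. Assume also that for every $K$ there is $j$ such that $\PP(\tau\leq t+j\,|\,\mathcal F_t)\geq1/j$ whenever $V_t\leq K$. Then $\EE V_t=O(\rho^t\,\EE V_0)$, where $\rho<1$ and the implied constant depend only on $C$ and on the map $K\mapsto j$.
\end{lemma}

\begin{proof}
For all $j\geq1$ we have $\EE(V_{t+j}|\mathcal F_t)\leq\frac34V_t+4C$. Take $j$ corresponding to $K=32C$, and put $x_t=V_t/(8Cj)$ and $W_t=\mathbf 1_{\tau>t}+x_t$. If $0<V_t\leq K$, then $\EE(W_{t+j}|\mathcal F_t)\leq1-\frac1{2j}+\frac34x_t$. If $V_t>K$, then $\EE(W_{t+j}|\mathcal F_t)\leq1+\frac78x_t$ and $x_t>4/j$. In both cases $W$ contracts in mean by a fixed factor over $j$ steps.
\end{proof}

In our applications, $\tau$ is at most the first time at which one chain, or two independent chains simultaneously, consist of a single polygon. The second hypothesis always holds for the same reason. A bound on $V_t$ bounds the numbers of polygons. When $b\geq2$, the number $b$ drops by one with probability at least $\frac13$. A single polygon stays single with probability at least $\frac13$ if $\ka=2$. It becomes two polygons if $\ka=1$, and in this case the two values of $b$ have the same parity.

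\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
Fix $\theta>0$ and let $x=\theta/\log N$. For a set $Q$ of polygons, let $H(Q)$ be the expectation of $x^{\#\text{vertices}}$. We first compare two sets $Q,Q'$ which satisfy the hypotheses with the same $N$.

\ite{A tilted chain.}
Glue the sides one pair at a time, always starting from a side of a shortest polygon, as in \cite{BCP}. With $N'$ sides left there are $\ka(N'-1)$ options. Give an option the weight $x^j$ if it completes $j$ vertices, and choose it with probability proportional to its weight. Stop when about $N^{2/3}$ sides are left, in a state $Q_{\rm end}$. Then $H(Q)=\EE[\Omega\,H(Q_{\rm end})]$, where $\Omega\leq1$ is the product of the average weights at the successive steps.

Call a step \emph{ordinary} if the shortest polygon has length at least $3$. Exactly two options then complete a vertex, so the average weight is $1-2(1-x)/(\ka(N'-1))$. Let $u$ be the number of $2$-gons plus twice the number of $1$-gons. An ordinary step increases $u$ with probability $O(1/N')$, and by at most $4$. Any other step decreases $u$, and has $O(u)$ options which complete a vertex. So, outside an event of probability smaller than every power of $1/N$, both $u$ and the number of non-ordinary steps stay $O(\log^3N)$. We stop the analysis if this fails. Otherwise $\Omega\sim\Omega_0$, where $\Omega_0$ is the deterministic product of the ordinary average weights. It has order $N^{-1/(3\ka)}$.

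\ite{Coupling.}
Run the chains from $Q$ and $Q'$ for $\lfloor0.4N\rfloor$ steps. Whenever both steps are ordinary, use the same coin to decide whether a vertex is completed. With probability $1-N^{-1+o(1)}$, the two chains complete the same number of vertices. For $\ka=1$, their numbers of polygons then have the same parity.

A step decreases $b$ with probability at least $1-1/b-o(1)$, and increases it by at most one. Hence $\EE\,128^{b_{t+1}}\leq\EE\,128^{b_t}/64+O(1)$. Initially $b\leq N/3+\log^3N$, and $7/3<6\cdot0.4$. So $\EE\,128^b=O(1)$ at the end of this phase.

Now run the chains independently for $\log^2N$ further steps. With probability $1-N^{-1+o(1)}$, no vertex is completed during them. Apply Lemma~\ref{lem:drift} to $128^b+128^{b'}$, stopping also if a vertex is completed. With probability $1-N^{-1+o(1)}$ the chains become single polygons at the same time, and we then keep them equal. Since $H\leq1$, we conclude that
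\begin{equation}\label{eq:compare}
H(Q)=(1+o(1))\,H(Q')+O\big(N^{-1-1/(3\ka)+o(1)}\big).
\end{equation}

\ite{Averaging.}
If $\ka=1$, let $Q'$ be given by the cycles of a uniform permutation of the $N$ sides. If $\ka=2$, let its corners be given by a uniform matching of the $2N$ ends of the sides. For any fixed gluing, the number of vertices has the same law as the number of polygons, with the classical generating function
$$\prod_{j=0}^{N-1}\frac{x+\ka j}{1+\ka j}\sim\frac{\Gamma(1/\ka)}{\ka}\,x\,N^{-1/\ka}\,e^{\theta/\ka}.$$
At $x=2$ the product is at most $N+1$. So the event that $Q'$ has more than $\log^3N$ polygons is negligible. If $\ka=1$ we condition on the required parity, which replaces $e^\theta$ by $e^\theta+(-1)^{\beta-1}e^{-\theta}$.

Averaging \eqref{eq:compare} over $Q'$ gives the same equivalent for $H(Q)$, for every $\theta>0$. Now $N^{1/\ka}H(Q)/x$ is a power series in $\theta$ with non-negative coefficients. Its convergence for all $\theta>0$ implies the convergence of each coefficient. The coefficient of $\theta^{\beta-1}$ gives the lemma.
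\end{proof}

\section{Identities for the functions $\Psi$ and $\Phi$}\label{app:calc}

Primes denote derivatives with respect to $\xi$.

\begin{lemma}\label{lem:calc}
We have $1-\gamma=\xi\mu_2(\mu_2-1)$ and $\Psi'=\mu_2^2/4$. The constant $\hg$ of \eqref{eq:fhat} satisfies
$$\log\hg\equiv\log\gamma+\xi z\,(\Phi+3\xi\Phi'+2\mu_2-3).$$
\end{lemma}

\begin{proof}
Integrating $t^j\,\partial_tf$ by parts for $j=0,1,2$ gives
\begin{equation}\label{eq:parts}
\alpha=1-\xi\mu_2^2,\qquad\gamma=1-\xi\mu_2(\mu_2-1),\qquad2-\mu_2=\xi\mu_2(\mu_3-\mu_2^2).
\end{equation}
Write $\log\widehat f\equiv\log f+\xi z\,\phi_1$ and $\widehat\mu_2\equiv\mu_2+\xi z\,\dot\mu_2$, and let $\phi_2=\partial_\xi\log f$. Then
\begin{align*}
\phi_1&=\Lambda-\dot\alpha t-\tfrac12(\xi\dot\mu_2+\varphi)t^2+\tfrac13\xi\mu_3t^3,\\
\phi_2&=\gamma'/\gamma-\alpha't-\tfrac12(\mu_2+\xi\mu_2')t^2,
\end{align*}
where $\Lambda$ is the quantity to be computed. The case $j=1$ for $\widehat f$ gives $\dot\alpha=-2\xi\mu_2\dot\mu_2-\varphi\mu_2+\xi\mu_3^2$. Since the mass and the mean are fixed, $\phi_1$ and $\phi_2$ are orthogonal to $1$ and $t$ for the weight $f$.

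Put $\sigma=\mu_2+3\xi\mu_2'$. The relation $\int\phi_2f=0$ reads $\gamma'/\gamma=-\mu_2\sigma/2$, which gives $\Psi'=\mu_2^2/4$. Comparing it with the derivative of the second identity of \eqref{eq:parts}, we find $\sigma(4\mu_2-2-3\gamma\mu_2)=\mu_2(4-2\mu_2)$. By the last two identities of \eqref{eq:parts}, this becomes
\begin{equation}\label{eq:sigma}
\xi\,(4\mu_2^2-3\mu_2-\mu_3)\,\sigma=4-2\mu_2.
\end{equation}

Next we compute $\int\phi_1\phi_2f$ in two ways, using $\int t^j\phi_2f=\mu_j'$ and $\int t^2\phi_1f=\dot\mu_2$. This gives $\mu_2\dot\mu_2=\varphi\mu_2'-\frac23\xi\mu_3\mu_3'$. The relation $\int\phi_1f=0$ then yields
$$\Lambda=-\tfrac12\varphi\sigma+\xi^2\mu_3\mu_3'+\tfrac23\xi\mu_3^2.$$
By \eqref{eq:sigma} and the definition of $\varphi$, we have $-\frac12\varphi\sigma=(1-\xi\mu_2^3)\sigma+2\mu_2-4$. Finally, differentiating the definition of $\Phi$ gives
$$\Phi+3\xi\Phi'=(1-\xi\mu_2^3)\sigma-1+\xi^2\mu_3\mu_3'+\tfrac23\xi\mu_3^2.$$
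Hence $\Lambda=\Phi+3\xi\Phi'+2\mu_2-3$.
\end{proof}

\end{document}
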